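\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pst}{p_{\mathrm{St}}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Determination without gauge invariance]{Determination of Schr\"odinger nonlinearities \\ without gauge invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that a continuous nonlinearity $F(t,x,u)$ in the Schr\"odinger equation is determined by its small-data scattering map, in every dimension and with no assumption of gauge invariance. The class we treat extends down to the Strauss exponent and up into the energy-supercritical regime. The Born approximation identifies $F$ only up to a polynomial in $\bar u$. We recover this polynomial from the second and third Picard iterates.
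\end{abstract}

\section{Introduction}

This paper concerns inverse scattering for the equation
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(t,x,u),\qquad u:\R\times\R^d\to\C,\quad d\geq1.
\end{equation}
If $F$ vanishes to sufficiently high order at $u=0$, then each small and localized $u_-$ gives rise to a global solution $u$ and a state $u_+$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{L^2}=0.
\]
The correspondence $S_F:u_-\mapsto u_+$ is the \emph{scattering map}; see Definition~\ref{D:S}. Killip, Murphy, and Vi\c{s}an \cite{KMV2} proved that $S_F$ determines $F$ among intercritical nonlinearities of the form $\rho(t,x,|u|^2)u$ with $\rho$ real. We will show that no structure of this kind is needed.

Let $\pst\in(\frac2d,\frac4d)$ denote the Strauss exponent, that is, the positive root of $dp^2+(d-2)p=4$. We work with the following class.

\begin{definition}\label{D}
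Let $k\in\{0,1\}$, $\pst<p_0\leq p_1<\infty$, and $(d-2-2k)p_1<4$. A measurable function $F:\R\times\R^d\times\C\to\C$ is \emph{admissible of order $k$}, with parameters $(p_0,p_1)$, if $F(t,x,0)\equiv0$ and
\begin{equation}\label{lip}
|F(t,x,z)-F(t,x,z')|\leq C\sum_{p\in\{p_0,p_1\}}(|z|+|z'|)^p|z-z'|.
\end{equation}
When $k=1$, we also require
\begin{equation}\label{lipx}
|F(t,x,z)-F(t,x',z)|\leq C|x-x'|\sum_{p\in\{p_0,p_1\}}|z|^{p+1}.
\end{equation}
\end{definition}

These hypotheses are those we use to solve the direct problem. Order zero allows all energy-subcritical powers above $\pst$ and asks for no regularity in $(t,x)$. Order one allows every finite $p_1$ if $d\leq4$, and $p_1<\frac4{d-4}$ if $d\geq5$. The lower bound on $p_0$ is natural in the absence of gauge invariance: Miyazaki and Sobajima \cite{MS} showed that below the Strauss exponent, nonlinearities with a dominant non-oscillatory part, such as $|u|^{p+1}$, do not admit scattering in a weighted Sobolev space.

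Our main result is the following.

\begin{theorem}[Determination of the nonlinearity]\label{T}
Let $F_1$ and $F_2$ be admissible of the same order, with scattering maps $S_1$ and $S_2$. Suppose there are $0\leq s<\frac d2$ and $\eta>0$ such that $S_1\varphi=S_2\varphi$ for every Schwartz function $\varphi$ that lies in both domains and satisfies $\|\varphi\|_{H^s}<\eta$.
\begin{itemize}
\item[(i)] If $F_1$ and $F_2$ are continuous, then $F_1\equiv F_2$.
\item[(ii)] In general, for almost every $(t,x)$, the functions $F_1(t,x,\cdot)$ and $F_2(t,x,\cdot)$ either coincide or are both polynomials in $\bar z$. In particular, if $F_1$ and $F_2$ are gauge invariant, then they agree almost everywhere.
\end{itemize}
\end{theorem}

Here gauge invariance means $F(t,x,e^{i\theta}z)=e^{i\theta}F(t,x,z)$. The nonlinearities of \cite{KMV2} are continuous and admissible of order one, with $p_0=\frac4d$ and, if $d\geq3$, $p_1=\frac4{d-2}$. Thus part (i) contains \cite[Theorem~1.2]{KMV2}. It removes gauge invariance and the reality of $\rho$, and it widens the range of powers at the lower end and, for $d\geq3$, at the upper end. The statement fails for $s>\frac d2$, since small $H^s$ data then cannot distinguish $F=0$ from a nonlinearity supported in $|z|\geq1$. We do not know whether continuity can be dropped from (i), and we do not treat gauge-invariant powers $\frac2d<p\leq\pst$.

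The recovery of a nonlinearity from scattering data goes back to Morawetz and Strauss \cite{MorStr, Strauss74}. For analytic nonlinearities, see \cite{CarlesGallagher}. Sasaki \cite{Sasaki} studied the reconstruction of Taylor coefficients of smooth nonlinearities $F(u)$ in two dimensions. The coefficient in $\alpha(x)|u|^pu$ is recovered in \cite{CG, MasakiZhao, Murphy, Sun, Watanabe, Weder}; some of these works allow singular coefficients, or lower powers when $\alpha$ decays, and so are not covered by Theorem~\ref{T}. We refer to \cite{ChenMurphy1, ChenMurphy2} for stability and modified scattering, to \cite{CKMV1, CKMV2} for Hartree nonlinearities, and to \cite{HKV, SBUW} for wave equations.

The closest results to ours are \cite{KMV1, KMV2}, where a general gauge-invariant nonlinearity is recovered from the Born approximation by a deconvolution argument. To our knowledge, these remain the most general uniqueness theorems for non-analytic local nonlinearities in \eqref{nls}.

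Without gauge invariance, the Born approximation is not enough. It supplies the integrals $\iint\bar w\,F(v)\,dx\,dt$, where $v$ and $w$ solve the linear equation. For $F(u)=c\bar u^n$ these all vanish, because the time frequencies of the $n+1$ factors have the same sign. The second Picard iterate depends only on $|c|^2$. Thus one must go to third order even to distinguish $\bar u^n$ from $-\bar u^n$, and we have to do so for nonlinearities that are merely Lipschitz in $u$.

Let us describe the proof. Following \cite{KMV2}, we use data of fixed amplitude concentrating at scale $\sigma$ around a point of space-time. After rescaling, the nonlinearity is multiplied by $\eps=\sigma^2$ and its coefficients are nearly constant. We then examine three orders in $\eps$.

At first order, we linearize in the data and test against products of two free waves. This shows that $F_1-F_2$ is a polynomial in $\bar z$, and no deconvolution is required.

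At second order, we add a wave of very low frequency to the data. The polynomial $F_1-F_2$ responds strongly to this wave, and the response acts as a translation in the argument of $F_1$. We deduce that wherever $F_1\neq F_2$, both are polynomials in $\bar z$.

At third order, we average over the phases of three wave packets. This eliminates the two lower orders and leaves a single interaction, whose kernel is positive. It determines the coefficients of the polynomials.

Several of the tools are borrowed. Linearization in nonlinear inverse problems is due to Isakov \cite{Isakov}, and the use of interactions of several waves to Kurylev, Lassas, and Uhlmann \cite{KLU}. Two wave packets with a complex relative amplitude are used in \cite{CKMV2}. The operator $T$ in \eqref{Tdef} is a normal form in the sense of Shatah \cite{Shatah}, and our treatment of the direct problem adapts the decay argument of Strauss \cite{Strauss81}.

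The paper is arranged as follows. Section~\ref{S:prelim} introduces the function spaces and records some facts about free waves. Section~\ref{S:scatter} constructs the scattering map. Sections~\ref{S:first}, \ref{S:second}, and~\ref{S:third} treat the three orders in turn, and the last of them concludes with the proof of Theorem~\ref{T}.

\section{Preliminaries}\label{S:prelim}

We write $y=(t,x)$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. Integrals in $dy$ are over $\R^{1+d}$ unless stated otherwise, and $F(u)$ denotes the function $y\mapsto F(y,u(y))$. The real differential of $F$ in $z$ is $DF(z)b=\partial_zF(z)b+\partial_{\bar z}F(z)\bar b$. The letter $K$ stands for an arbitrarily large exponent, on which implicit constants may depend. We set
\[
\D f(t)=-i\int_{-\infty}^te^{i(t-\tau)\Delta}f(\tau)\,d\tau\qtq{and}\delta(r)=\tfrac d2-\tfrac dr,
\]
and recall the dispersive estimate $\|e^{it\Delta}\|_{L^{r'}\to L^r}\lesssim|t|^{-\delta(r)}$ for $2\leq r\leq\infty$. A \emph{Strichartz pair} is a pair $(q,r)$ with $2<q\leq\infty$ and $\frac2q=\delta(r)$.

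\begin{lemma}[Strichartz estimates, \cite{GinibreVelo, KeelTao, Strichartz}]
For all Strichartz pairs $(q,r)$ and $(\tilde q,\tilde r)$,
\[
\|e^{it\Delta}\varphi\|_{L_t^qL_x^r}\lesssim\|\varphi\|_{L^2}\qtq{and}\|\D f\|_{L_t^qL_x^r}\lesssim\|f\|_{L_t^{\tilde q'}L_x^{\tilde r'}}.
\]
The second bound also holds with $\int_t^\infty$ in place of $\int_{-\infty}^t$.
\end{lemma}

\subsection{Function spaces}
The bounds \eqref{lip} and \eqref{lipx} persist when $p_0$ is lowered or $p_1$ is raised. We may therefore assume that all nonlinearities under discussion have the same parameters, with $p_0<\min\{p_1,\frac4d\}$. We may also assume that $k=0$ if $d\leq2$, and that $p_1\geq\frac4{d-2}$ if $k=1$.

Put $r_0=p_0+2$. If $k=0$, put $r_1=p_1+2$; if $k=1$, take $r_1$ slightly smaller than $\frac{2d}{d-2}$. Let $r_2=\frac{p_1r_1}{r_1-2}$, and for $j\in\{0,1\}$ let $\delta_j=\delta(r_j)$ and $q_j=2/\delta_j$. The conditions in Definition~\ref{D} ensure that
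\begin{equation}\label{exps}
0<\delta_0<\delta_1<1,\qquad\gamma:=(p_0+1)\delta_0>1,\qquad W^{k,r_1}(\R^d)\subset L^{r_2}(\R^d).
\end{equation}
Indeed, $\gamma>1$ is equivalent to $p_0>\pst$. For $k=0$ we have $r_2=r_1$. For $k=1$ we have $r_2\geq r_1$, and the inequality $\frac1{r_2}>\frac1{r_1}-\frac1d$ at $r_1=\frac{2d}{d-2}$ is equivalent to $(d-4)p_1<4$.

We will use the spaces
\[
Y=L_t^{q_0}L_x^{r_0}\cap L_t^{q_1}L_x^{r_1},\qquad Y'=L_t^{q_0'}L_x^{r_0'}+L_t^{q_1'}L_x^{r_1'},
\]
in which the dominated convergence theorem is valid, and the norms
\begin{align*}
\|u\|_Z&=\|u\|_Y+\sup_t\Bigl[\|u(t)\|_{L^2}+\langle t\rangle^{\delta_0}\|u(t)\|_{L^{r_0}\cap L^{r_1}}\Bigr],\\
\|u\|_X&=\sum_{|\alpha|\leq k}\|\partial_x^\alpha u\|_Z.
\end{align*}

\begin{lemma}[Nonlinear estimates]\label{L:NL}
If $a,a'\geq0$ and $p_0\leq a+a'\leq p_1$, then
\begin{equation}\label{NL1}
\bigl\||u|^a|\tilde u|^{a'}f\bigr\|_{Y'}\lesssim\|u\|_X^a\|\tilde u\|_X^{a'}\|f\|_Y.
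\end{equation}
If $p\in\{p_0,p_1\}$ and $|g|\leq|u|^p|f|$, then
\begin{equation}\label{NL2}
\|\D g\|_Z\lesssim\|u\|_X^p\|f\|_Z.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity, we may assume that the norms on the right-hand sides equal one. Let $U=|u|+|\tilde u|$. By \eqref{exps}, the $L^{r_0}_x$ and $L^{r_2}_x$ norms of $U(t)$ are $\mathcal O(\langle t\rangle^{-\delta_0})$. As $p_j\delta_0>1-\delta_0\geq1-\delta_j$, it follows that
\begin{equation}\label{potential}
\|U^{p_j}\|_{L_t^{1/(1-\delta_j)}L_x^{r_j/(r_j-2)}}\lesssim1\qtq{for}j\in\{0,1\}.
\end{equation}
Since $U^{a+a'}\leq U^{p_0}+U^{p_1}$, H\"older's inequality gives \eqref{NL1}.

We turn to \eqref{NL2}. The $Y$ and $L_t^\infty L_x^2$ norms of $\D g$ are controlled by \eqref{NL1} and the Strichartz estimates. If $p=p_j$, then H\"older's inequality gives $\|g(t)\|_{L^{r_j'}}\lesssim\langle t\rangle^{-\gamma}$, and so
\[
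\|\D g(t)\|_{L^{r_j}}\lesssim\int|t-\tau|^{-\delta_j}\langle\tau\rangle^{-\gamma}\,d\tau\lesssim\langle t\rangle^{-\delta_j}.
\]
When $p=p_1$, interpolation with $L^2$ yields the required $L^{r_0}$ bound.

When $p=p_0$, it remains to bound the $L^{r_1}$ norm. Let $r=(p_0+1)r_1'$. Then $r<r_0$ and $(p_0+1)\delta(r)=\gamma+\delta_0-\delta_1>0$, so that $r>2$. Interpolating between $L^2$ and $L^{r_0}$, we find
\[
\|g(t)\|_{L^{r_1'}}\leq\|u(t)\|_{L^r}^{p_0}\|f(t)\|_{L^r}\lesssim\langle t\rangle^{-(1+\delta_0-\delta_1)}.
\]
The convolution of this bound with $|t|^{-\delta_1}$ is $\mathcal O(\langle t\rangle^{-\delta_0})$.
\end{proof}

\subsection{Free waves}
Let $e_\xi(y)=e^{i(x\cdot\xi-t|\xi|^2)}$, and let $\W$ be the vector space of functions
\[
v=\int\hat v(\xi)e_\xi\,d\xi\qtq{with}\hat v\in C_c^\infty(\R^d\setminus\{0\}).
\]
These solve the linear equation, belong to $X$, and satisfy $|v|\lesssim\langle t\rangle^{-d/2}$. We call $h,w\in\W$ \emph{transversal} if $\hat h$ and $\hat w$ have disjoint supports. For $n\geq2$, define the symmetric multilinear operator
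\begin{equation}\label{Tdef}
T(v_1,\dots,v_n)=\int\frac{\prod_j\hat v_j(\xi_j)e_{\xi_j}}{\Omega(\xi)}\,d\xi,\qquad\Omega(\xi)=\Bigl|\sum_j\xi_j\Bigr|^2+\sum_j|\xi_j|^2.
\end{equation}
We write $T_n(v)=T(v,\dots,v)$ when all $n$ arguments equal $v$.

\begin{lemma}[Normal form]\label{L:NF}
Let $n>1+\frac2d$ and $A=v_1\cdots v_n$ with $v_j\in\W$. Then for all $f\in L_t^1L_x^2$,
\[
\D\bar A=-\overline{T(v_1,\dots,v_n)}\qtq{and}\int A\,\D f\,dy=-\int T(v_1,\dots,v_n)f\,dy.
\]
\end{lemma}

\begin{proof}
Note that $A\in L_t^1L_x^2$. A direct computation gives
\[
\pm i\int_0^Re^{\mp i\tau\Delta}A(t\mp\tau)\,d\tau=\int\frac{e^{\pm iR\Omega(\xi)}-1}{\Omega(\xi)}\prod_j\hat v_j(\xi_j)e_{\xi_j}\,d\xi.
\]
As $\nabla\Omega\neq0$ away from the origin, the right-hand side converges pointwise to $-T(v_1,\dots,v_n)$ as $R\to\infty$. The upper sign gives the first identity. The lower sign and Fubini's theorem give the second.
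\end{proof}

\begin{lemma}[Transversal interactions]\label{L:trans}
If $h,w\in\W$ are transversal, then $|hw|\lesssim\langle y\rangle^{-K}$ and
\[
|wT(h,v_2,\dots,v_n)|+|hT(w,v_2,\dots,v_n)|+|T(h,w,v_3,\dots,v_n)|\lesssim\langle y\rangle^{-K}.
\]
This holds uniformly for $v_j\in\W$ with $\hat v_j$ bounded in $L^1$ and supported in a fixed ball.
\end{lemma}

\begin{proof}
Fix all frequency variables except those of $h$ and $w$, which we call $\xi$ and $\xi'$. What remains is an integral of $e_\xi e_{\xi'}$ against a compactly supported amplitude. Its derivatives are bounded uniformly in the other variables, since $\xi$ and $\xi'$ stay away from zero. The gradient of the phase is $(x-2t\xi,x-2t\xi')$, which has size comparable to $|y|$ because $|\xi-\xi'|\gtrsim1$. Repeated integration by parts gives the result.
\end{proof}

We will use the next lemma to see that resonant interactions do not vanish.

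\begin{lemma}[Positivity]\label{L:pos}
Let $\iota_1,\dots,\iota_J\in\{\pm1\}$ and $0\leq A\in C_c(\R^{Jd})$. Suppose that $f=\int A(\xi)\prod_je_{\xi_j}^{\iota_j}\,d\xi$ belongs to $L^1(\R^{1+d})$. Then
\[
\int f(y)e^{i(\lambda\cdot x-\omega t)}\,dy\geq0\qtq{for all}(\omega,\lambda)\in\R\times\R^d.
\]
The inequality is strict if $A(\xi)>0$ at a point where the $\xi_j$ are not all equal and
\[
\lambda+\sum\iota_j\xi_j=0,\qquad\omega+\sum\iota_j|\xi_j|^2=0.
\]
\end{lemma}

\begin{proof}
By Fourier inversion, the integral is a positive multiple of the continuous density of the image of the measure $A\,d\xi$ under $\xi\mapsto-(\sum\iota_j|\xi_j|^2,\sum\iota_j\xi_j)$. This map is a submersion wherever the $\xi_j$ are not all equal. If $A>0$ at such a point, then the image measure dominates a positive multiple of Lebesgue measure near the image of that point.
\end{proof}

\section{Small-data scattering}\label{S:scatter}

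We define the scattering map on a domain that does not refer to a particular contraction argument. Let $\mathcal P$ denote the set of finite sums of functions from the spaces $L_t^aL_x^b$ with $\frac2a+\frac db=2$, $1\leq a<\infty$, and $1\leq b\leq\infty$.

\begin{definition}\label{D:S}
Let $F$ be admissible with parameters $(p_0,p_1)$. A \emph{scattering solution} with incoming state $\varphi\in L^2$ is a function $u$ that belongs to $L_t^qL_x^r$ for every Strichartz pair and satisfies
\[
|u|^{p_0}+|u|^{p_1}\in\mathcal P\qtq{and}u=e^{it\Delta}\varphi+\D F(u).
\]
The domain of $S_F$ is the set of $\varphi$ for which such a solution exists, and
\begin{equation}\label{Sdef}
S_F\varphi=\lim_{t\to\infty}e^{-it\Delta}u(t)=\varphi-i\int_\R e^{-it\Delta}F(u(t))\,dt.
\end{equation}
\end{definition}

Multiplication by an element of one of the spaces $L_t^aL_x^b$ above maps a Strichartz space into its dual. Hence the limit \eqref{Sdef} exists in $L^2$. Moreover, the scattering solution is unique. Indeed, given two of them, divide $\R$ into finitely many intervals on which all the relevant $L_t^aL_x^b$ norms are small, and apply \eqref{lip} and the Strichartz estimates on each interval in turn, starting from $-\infty$.

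The solutions of \cite[Theorem~3.1]{KMV2} satisfy $|u|^{p_j}\in L_{t,x}^{(d+2)/2}$, so the scattering map of that paper is a restriction of $S_F$. Note also that widening the interval $[p_0,p_1]$, as we did in Section~\ref{S:prelim}, only makes Definition~\ref{D:S} more restrictive.

Given $y_0=(t_0,x_0)$ and $0\leq\sigma\leq1$, we write
\[
F^\sigma(t,x,z)=F(t_0+\sigma^2t,x_0+\sigma x,z)\qtq{and}\eps=\sigma^2.
\]
In particular, $F^0(z)=F(y_0,z)$. These functions are admissible, with the same constant as $F$.

\begin{theorem}[Small-data scattering]\label{T:scatter}
Let $F$ be admissible. There is $c>0$ with the following property. Suppose $v\in X$ solves the linear equation, $\|v\|_X\leq R$, and $0<\eps(R^{p_0}+R^{p_1})\leq c$. Then there is $u\in X$ with
\begin{equation}\label{rescaled}
u=v+\eps\D F^\sigma(u)\qtq{and}\|u-v\|_X\lesssim\eps(R^{p_0}+R^{p_1})R.
\end{equation}
The map $v\mapsto u$ is Lipschitz in $Y$. Moreover, $u(\frac{t-t_0}{\sigma^2},\frac{x-x_0}\sigma)$ is the scattering solution of \eqref{nls} with incoming state
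\begin{equation}\label{probe}
\varphi_\sigma=e^{-it_0\Delta}\bigl[v(0,\tfrac{\cdot-x_0}\sigma)\bigr].
\end{equation}
\end{theorem}

Taking $\sigma=1$ and $R$ small, we see that the domain of $S_F$ contains a neighborhood of zero in Schwartz space.

\begin{proof}
By \eqref{lip} and \eqref{lipx}, we have almost everywhere
\[
\sum_{|\alpha|\leq k}|\partial_x^\alpha[F^\sigma(u)]|\lesssim(|u|^{p_0}+|u|^{p_1})\sum_{|\alpha|\leq k}|\partial_x^\alpha u|.
\]
Thus, for $u$ and $\tilde u$ in the ball of radius $2R$ in $X$, Lemma~\ref{L:NL} gives
\begin{align*}
\|\D F^\sigma(u)\|_X&\lesssim(R^{p_0}+R^{p_1})R,\\
\|\D[F^\sigma(u)-F^\sigma(\tilde u)]\|_Y&\lesssim(R^{p_0}+R^{p_1})\|u-\tilde u\|_Y.
\end{align*}
This ball is complete in the metric of $Y$. For small $c$, the map $u\mapsto v+\eps\D F^\sigma(u)$ is a contraction on it, which yields \eqref{rescaled} and the Lipschitz dependence. By \eqref{potential}, $|u|^{p_0}+|u|^{p_1}\in\mathcal P$, and by the Strichartz estimates $u$ lies in every Strichartz space. Both properties are preserved by translation and parabolic scaling.
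\end{proof}

\section{Reduction to a polynomial in \texorpdfstring{$\bar z$}{conjugate z}}\label{S:first}

From now on, $F_1$ and $F_2$ satisfy the hypotheses of Theorem~\ref{T}, and $H=F_1-F_2$. In this section we extract the information contained in the Born approximation.

We call $y_0$ a \emph{good point} if there is a sequence $\sigma\to0$ along which $F_j^\sigma(y,\cdot)\to F_j^0$ locally uniformly, for almost every $y$ and $j\in\{1,2\}$. Limits in $\sigma$ will always be taken along this sequence. If $F_1$ and $F_2$ are continuous, then every point is good. In general, almost every point is good. To see this, apply the Lebesgue differentiation theorem for parabolic cylinders to $F_j(\cdot,z)$ for $z$ in a countable dense set, pass to a diagonal subsequence, and use \eqref{lip}.

\begin{lemma}[Localization]\label{L:loc}
Let $y_0$ be a good point and $v\in\W$. For small $\sigma$, let $u_j=v+N_j$ be the solution of \eqref{rescaled} with nonlinearity $F_j^\sigma$. Then
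\begin{equation}\label{same}
\int_\R e^{-it\Delta}[F_1^\sigma(u_1)-F_2^\sigma(u_2)]\,dt=0,
\end{equation}
and consequently
\begin{equation}\label{key}
\int\bar w\,[F_1^\sigma(u_1)-F_2^\sigma(u_2)]\,dy=0\qtq{for all}w\in\W.
\end{equation}
Moreover,
\begin{equation}\label{size}
\|N_j\|_X+\|F_j^\sigma(u_j)-F_j^\sigma(v)\|_{Y'}\lesssim\eps.
\end{equation}
These statements hold uniformly for $v$ in a bounded subset of a finite-dimensional subspace of $\W$. Finally, as $\sigma\to0$,
\begin{equation}\label{limits}
F_j^\sigma(v)\to F_j^0(v)\ \text{ in }Y'\qtq{and}\eps^{-1}N_j\to b_j(v):=\D F_j^0(v)\ \text{ in }Y.
\end{equation}
\end{lemma}

\begin{proof}
The data \eqref{probe} are Schwartz, lie in both domains for small $\sigma$, and satisfy $\|\varphi_\sigma\|_{H^s}\lesssim\sigma^{\frac d2-s}\to0$. Hence $S_1\varphi_\sigma=S_2\varphi_\sigma$, which is \eqref{same} after a change of variables. The bound \eqref{size} follows from \eqref{rescaled} and \eqref{NL1}. The first limit in \eqref{limits} holds by dominated convergence. It implies the second, by \eqref{size} and the Strichartz estimates.
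\end{proof}

The next lemma will be used both here and in Section~\ref{S:second}. We set
\[
\kappa=1\ \text{ if }d=1\qtq{and}\kappa=0\ \text{ if }d\geq2.
\]

\begin{lemma}\label{L:kernel}
Let $f:\C\to\C$ be locally H\"older continuous. Suppose that
\[
\mu\mapsto\int\bar w\,[f(g+\mu h)-f(g)]\,dy
\]
is antiholomorphic on $\C$ for all $g\in\W$ and all transversal $h,w\in\W$. Then the distribution $\partial_zf$ is a polynomial in $z,\bar z$ of degree at most $\kappa$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:trans}, $|w||h|^\theta$ is integrable for every $\theta>0$. The hypothesis therefore extends to bounded pointwise limits of functions $g\in\W$. Every $e_\xi$, including $e_0=1$, is such a limit. So we may take
\[
g=c+\zeta_1e_\xi+\zeta_2e_{2\xi},\qquad c,\zeta_1,\zeta_2\in\C,
\]
where $\xi$ is a fixed unit vector. Averaging in $c$ shows that every mollification of $f$ satisfies the hypothesis for these $g$. Thus it suffices to treat smooth $f$.

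Let $V=\partial_zf$. Applying $\partial_\mu$ at $\mu=0$, we obtain
\begin{equation}\label{lin}
\int h\bar w\,V(c+\zeta_1e_\xi+\zeta_2e_{2\xi})\,dy=0.
\end{equation}
Given $(\omega,\lambda)$ with $\lambda\neq0$, Lemma~\ref{L:pos} provides transversal $h,w\in\W$ with
\[
\int h\bar w\,e^{i(\lambda\cdot x-\omega t)}\,dy>0,
\]
as long as there is $\xi'\notin\{0,-\lambda\}$ with $|\xi'+\lambda|^2=|\xi'|^2+\omega$. Such a $\xi'$ always exists if $d\geq2$. If $d=1$, it exists provided $\omega\neq\pm\lambda^2$.

For $d\geq2$, we differentiate \eqref{lin} in $\zeta_1$ or $\bar\zeta_1$ at $\zeta=0$ and conclude that the first derivatives of $V$ vanish at $c$. For $d=1$, we apply $\partial_{\zeta_1}\partial_{\zeta_2}$, $\partial_{\zeta_1}\partial_{\bar\zeta_2}$, or $\partial_{\bar\zeta_1}\partial_{\bar\zeta_2}$. The resulting exponentials have $(|\omega|,|\lambda|)=(5,3)$ or $(3,1)$, so the second derivatives of $V$ vanish at $c$. As $c$ is arbitrary, the lemma follows.
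\end{proof}

\begin{proposition}\label{P:first}
At every good point $y_0$,
\[
H(y_0,z)=\sum_{p_0+1\leq n\leq p_1+1}a_n(y_0)\bar z^n,
\]
and the coefficients are bounded uniformly in $y_0$. In particular, only powers $n\geq2$ occur.
\end{proposition}

\begin{proof}
Sending $\sigma\to0$ in \eqref{key} gives $\int\bar wH^0(v)\,dy=0$ for all $v,w\in\W$. By Lemma~\ref{L:kernel}, $\partial_zH^0$ is a polynomial of degree at most $\kappa$. It is $\mathcal O(|z|^{p_0})$ near zero and $p_0>\kappa$, so it vanishes. Thus $H^0$ is antiholomorphic. The claim now follows from Cauchy's estimates and the bound $|H^0(z)|\lesssim|z|^{p_0+1}+|z|^{p_1+1}$.
\end{proof}

\section{The second iterate}\label{S:second}

This section is devoted to the following result.

\begin{proposition}\label{P:second}
If $y_0$ is a good point and $H(y_0,\cdot)\not\equiv0$, then $F_1(y_0,\cdot)$ and $F_2(y_0,\cdot)$ are polynomials in $\bar z$.
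\end{proposition}

Fix such a point and write $H^0(z)=\sum a_n\bar z^n$. Fix also $\chi\in C_c^\infty(\C\setminus\{0\})$; averaging the amplitude of the data against $\chi$ will compensate for the lack of smoothness of $F_j$. For $v,w\in\W$, let
\[
b(v)=-\sum_na_n\overline{T_n(v)}\qtq{and}M(v)=-\sum_nna_n\overline{T(w,v,\dots,v)},
\]
where $T$ has $n$ arguments in the $n$th term, and define
\begin{equation}\label{Phi}
\Phi(v)=\iint\chi(\zeta)\Bigl[\bar w\,DF_1^0(\zeta v)b(\zeta v)+\overline{F_2^0(\zeta v)}\,M(\zeta v)\Bigr]\,dy\,d\zeta.
\end{equation}
The integrand is defined almost everywhere, since $F_1^0$ is differentiable almost everywhere and $DF_1^0(0)=0$.

\begin{lemma}\label{L:Phi}
For all $g,h,w\in\W$, the function $\mu\mapsto\Phi(g+\mu h)$ is a polynomial in $\bar\mu$ of degree at most $p_1+1$.
\end{lemma}

\begin{proof}
Let $v\in\W$, and let $u_j^\zeta$ denote the solution corresponding to $\zeta v$. We claim that
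\begin{equation}\label{claim}
\frac1\eps\iint\chi\,\bar w\,[F_j^\sigma(u_j^\zeta)-F_j^\sigma(\zeta v)]\,dy\,d\zeta\to\iint\chi\,\bar w\,DF_j^0(\zeta v)b_j(\zeta v)\,dy\,d\zeta.
\end{equation}
For fixed $f\in X$, \eqref{NL1} and \eqref{limits} give
\[
\limsup_{\sigma\to0}\,\eps^{-1}\|F_j^\sigma(u_j^\zeta)-F_j^\sigma(\zeta v+\eps f)\|_{Y'}\lesssim\|b_j(\zeta v)-f\|_Y,
\]
and the quantity on the left is bounded uniformly in $\sigma$ and $\zeta$. The map $\zeta\mapsto b_j(\zeta v)\in X$ is Lipschitz in the norm of $Y$ on the support of $\chi$. Dividing this support into small cells and freezing $b_j(\zeta v)$ on each, we reduce \eqref{claim} to the following statement: for fixed $f\in X$ and bounded, compactly supported $\tilde\chi$,
\[
\frac1\eps\iint\tilde\chi\,\bar w\,[F_j^\sigma(\zeta v+\eps f)-F_j^\sigma(\zeta v)]\,dy\,d\zeta\to\iint\tilde\chi\,\bar w\,DF_j^0(\zeta v)f\,dy\,d\zeta.
\]

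For almost every $y$, the difference quotients
\[
z\mapsto\eps^{-1}[F_j^\sigma(y,z+\eps f(y))-F_j^\sigma(y,z)]
\]
are locally uniformly bounded and converge to $DF_j^0(z)f(y)$ as distributions. Hence they converge weak-$*$ in $L^\infty$ on compact sets. This gives convergence of the $\zeta$ integrals when $v(y)\neq0$. When $v(y)=0$, the limit is zero by \eqref{lip}. These integrals are dominated by a multiple of $|w|\sum_{p\in\{p_0,p_1\}}(|v|+|f|)^p|f|$, which is integrable by \eqref{NL1}. This proves \eqref{claim}.

By Lemma~\ref{L:NF}, $b_1-b_2=b$. Therefore
\[
DF_1^0(v)b_1(v)-DF_2^0(v)b_2(v)=DF_1^0(v)b(v)+\sum_nna_n\bar v^{n-1}\,\overline{\D F_2^0(v)}.
\]
As $p_0>\frac2d$, we have $F_2^0(v)\in L_t^1L_x^2$. The second identity in Lemma~\ref{L:NF} then shows that $\Phi(v)$ is the difference of the right-hand sides of \eqref{claim} for $j=1$ and $j=2$. By \eqref{key},
\[
\Phi(v)=-\lim_{\sigma\to0}\frac1\eps\iint\chi(\zeta)\,\bar w\,H^\sigma(\zeta v)\,dy\,d\zeta.
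\]
When $v=g+\mu h$, Proposition~\ref{P:first} shows that each of these integrals is a polynomial in $\bar\mu$ of degree at most $p_1+1$. This property passes to pointwise limits.
\end{proof}

We now exploit the singularity of $1/\Omega$ at zero frequency.

\begin{lemma}\label{L:twoscale}
The function $\partial_zF_1^0$ is a polynomial in $z,\bar z$ of degree at most $\kappa+1$.
\end{lemma}

\begin{proof}
Fix a nonzero $\psi\in\W$ with $\hat\psi\geq0$, and let $\psi_L(t,x)=\psi(\frac t{L^2},\frac xL)$ for $L\geq1$. The functions $\hat\psi_L$ are bounded in $L^1$ and supported in a fixed ball. Given $\mu\in\C$, $g\in\W$, and transversal $h,w\in\W$, put
\[
\tilde v=g+\psi_L\qtq{and}v=\tilde v+\mu h.
\]
By multilinearity and Lemma~\ref{L:trans},
\[
|w|\,|b(\zeta v)-b(\zeta\tilde v)|+|h|\,|M(\zeta\tilde v)|+|M(\zeta v)-M(\zeta\tilde v)|\lesssim\langle y\rangle^{-K},
\]
uniformly in $L$ and in $\zeta$ in the support of $\chi$. As $v$ and $\tilde v$ are uniformly bounded, we deduce that
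\begin{equation}\label{diff}
\Phi(v)-\Phi(\tilde v)=\iint\chi\,\bar w\,[DF_1^0(\zeta v)-DF_1^0(\zeta\tilde v)]\,b(\zeta\tilde v)\,dy\,d\zeta+\mathcal O(1)
\end{equation}
as $L\to\infty$.

Write $b(\zeta\tilde v)=\sum\bar\zeta^nB_n$, where $B_n=-a_n\overline{T_n(\tilde v)}$. The terms of $T_n(\tilde v)$ that involve $g$ are uniformly bounded, while $T_n(\psi_L)(t,x)=L^2T_n(\psi)(\frac t{L^2},\frac xL)$. Hence
\[
L^{-2}B_n\to\nu_n:=-a_nT_n(\psi)(0)
\]
pointwise and boundedly. Note that $T_n(\psi)(0)>0$.

Next, consider the averages
\[
G_n(z)=\int\chi(\zeta)\bar\zeta^n(\partial_zF_1^0)(\zeta z)\,d\zeta,\qquad\tilde G_n(z)=\int\chi(\zeta)\zeta^n(\partial_{\bar z}F_1^0)(\zeta z)\,d\zeta.
\]
The change of variables $\zeta\mapsto\zeta/z$ shows that they are smooth for $z\neq0$. On bounded sets they are $\mathcal O(|z|^{p_0})$, with gradients $\mathcal O(|z|^{p_0-1})$. Thus they are locally H\"older continuous with exponent $\theta=\min\{p_0,1\}$. The integral in \eqref{diff} equals
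\[
\sum_n\int\bar w\,\Bigl\{[G_n(v)-G_n(\tilde v)]B_n+[\tilde G_n(v)-\tilde G_n(\tilde v)]\bar B_n\Bigr\}\,dy,
\]
and this integrand is $\mathcal O(L^2|w||h|^\theta)$. By dominated convergence,
\[
L^{-2}[\Phi(v)-\Phi(\tilde v)]\to\int\bar w\,[f(g+\mu h)-f(g)]\,dy,
\]
where $f$ is the locally H\"older function defined by
\[
f(z-\psi(0))=\int\chi(\zeta)DF_1^0(\zeta z)P(\zeta)\,d\zeta,\qquad P(\zeta)=\sum_n\nu_n\bar\zeta^n.
\]

By Lemma~\ref{L:Phi}, the limit is a polynomial in $\bar\mu$. So Lemma~\ref{L:kernel} shows that $\partial_zf$ is a polynomial of degree at most $\kappa$. Letting $\chi$ concentrate at a point $\zeta\neq0$, we find that the same is true of the derivative of $\partial_zF_1^0$ in the direction $P(\zeta)$. Since $P$ is a nonconstant polynomial in $\bar\zeta$ with $P(0)=0$, every direction arises in this way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:second}]
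It suffices to show that $\partial_zF_1^0=0$. We know that $\partial_zF_1^0=\mathcal O(|z|^{p_0})$ near zero. If $d\leq3$, then $p_0>\pst\geq\kappa+1$ and the claim follows from Lemma~\ref{L:twoscale}.

If $d\geq4$, then Lemma~\ref{L:twoscale} and Proposition~\ref{P:first} give
\[
F_j^0(z)=\alpha z^2+\beta|z|^2+Q_j(\bar z),
\]
where the $Q_j$ are polynomials with no terms of degree less than two. Choose $n$ with $a_n\neq0$ and a unit vector $\xi$. Take $v\in\W$ with $\hat v\geq0$ everywhere and $\hat v>0$ at $\xi$, $\frac{1-n}2\xi$, and $\frac{1+n}2\xi$. Because
\[
\tfrac{1+n}2=\tfrac{1-n}2+n\qtq{and}\bigl(\tfrac{1+n}2\bigr)^2=\bigl(\tfrac{1-n}2\bigr)^2+n,
\]
Lemma~\ref{L:pos} shows that $I:=\int|v|^2T_n(v)\,dy>0$. The integral converges absolutely, since $v\in L_t^1L_x^\infty$ and $v,T_n(v)\in L_t^\infty L_x^2$.

Take $w=v$. Then $\Phi(\mu v)=\int\chi(\zeta)\Psi(\zeta\mu)\,d\zeta$, where $\Psi$ is the polynomial in $\mu,\bar\mu$ given by
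\begin{align*}
\Psi(\mu)=\int\bar v\,\Bigl[(2\alpha\mu v+\beta\overline{\mu v})\,b(\mu v)&+\bigl(\beta\mu v+Q_1'(\overline{\mu v})\bigr)\overline{b(\mu v)}\Bigr]\\
&+\overline{F_2^0(\mu v)}\,M(\mu v)\,dy.
\end{align*}
As $\chi$ is arbitrary, Lemma~\ref{L:Phi} implies that $\Psi$ has no terms containing $\mu$. The polynomials $b(\mu v)$, $M(\mu v)$, and $Q_1'(\overline{\mu v})$ are divisible by $\bar\mu$. So the coefficient of $\mu^{n+1}$ is $-\beta\bar a_nI$, and hence $\beta=0$. The coefficient of $\mu\bar\mu^n$ is then $-2\alpha a_nI$, and hence $\alpha=0$.
\end{proof}

\section{The third iterate}\label{S:third}

It remains to distinguish two polynomials in $\bar z$.

\begin{proposition}\label{P:third}
Suppose that on an open set $O\subset\R^{1+d}$ we have
\[
F_j(y,z)=\sum_{l\leq m}c_{j,l}(y)\bar z^l\qtq{for}j\in\{1,2\}.
\]
If $y_0\in O$ is a good point at which $c_{1,m}$ and $c_{2,m}$ do not both vanish, then $F_1(y_0,\cdot)=F_2(y_0,\cdot)$.
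\end{proposition}

By \eqref{lip}, the coefficients are bounded and only powers $p_0+1\leq l\leq p_1+1$ occur. We argue by contradiction, and let $n\in[2,m]$ be the largest index for which $c_{1,n}(y_0)\neq c_{2,n}(y_0)$.

We first choose the data. We need distinct nonzero real numbers $\lambda_0,\dots,\lambda_3$ with
\begin{equation}\label{res}
\lambda_3+(m-2)\lambda_0=m\lambda_1+n\lambda_2,\qquad\lambda_3^2+(m-2)\lambda_0^2=m\lambda_1^2+n\lambda_2^2.
\end{equation}
Set $\lambda_2=1$ and define $\lambda_3$ by the first equation. When $\lambda_0=0$, the difference of the two sides of the second equation is positive at $\lambda_1=0$ and negative at $\lambda_1=-\frac nm$. So for small $\lambda_0>0$ there is a solution $\lambda_1\in(-1,0)$, and then $|\lambda_3|>1$.

Fix a unit vector $\xi$. Choose pairwise transversal $v_0,v_1,v_2,w\in\W$ whose Fourier transforms are nonnegative, and are positive at $\lambda_0\xi,\lambda_1\xi,\lambda_2\xi,\lambda_3\xi$, respectively. We apply Lemma~\ref{L:loc} to
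\[
v=\zeta_0v_0+\zeta_1v_1+\zeta_2v_2,\qquad|\zeta_0|=|\zeta_1|=|\zeta_2|=1.
\]
For a function $A(\zeta)$ on the torus, let $\E A$ denote the mean of $A(\zeta)\zeta_0^{m-2}\bar\zeta_1^m\bar\zeta_2^n$. Observe that $\E$ annihilates
\begin{itemize}
\item[(a)] polynomials in $\zeta,\bar\zeta$ whose total degree in $\zeta$ is at most $m$, and
\item[(b)] products of a polynomial in $\bar\zeta$ with a function of a single $\zeta_i$.
\end{itemize}

Finally, let $B=\{|y|\leq c/\sigma\}$, with $c>0$ so small that $(t_0+\sigma^2t,x_0+\sigma x)\in O$ for all $y\in B$. We split the integral \eqref{key} into the parts outside and inside $B$.

\begin{lemma}[Exterior region]\label{L:ext}
Uniformly in $\zeta$,
\[
\int_{B^c}|w|\,|F_1^\sigma(u_1)-F_2^\sigma(u_2)|\,dy=o(\eps^2).
\]
\end{lemma}

\begin{proof}
Let $N=N_1-N_2$. By Proposition~\ref{P:first} and \eqref{lip},
\[
|F_1^\sigma(u_1)-F_2^\sigma(u_2)|\lesssim\sum_l\bigl(|v|^l+|N_2|^l\bigr)+\sum_{p\in\{p_0,p_1\}}\bigl(|v|^p+|N_1|^p+|N_2|^p\bigr)|N|,
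\]
where $l$ runs over the integers in $[p_0+1,p_1+1]$. As $v$ and $w$ are transversal, the terms containing $v$ contribute $\mathcal O(\sigma^K)$. By \eqref{NL1} and \eqref{size}, the term $|N_2|^l$ contributes $\mathcal O(\eps^l\|1_{B^c}w\|_Y)=o(\eps^2)$. The remaining terms contribute $\mathcal O(\eps^{p_0+1})$. This suffices if $d\leq3$, since then $p_0>1$.

Suppose $d\geq4$, and let $\tau=c'/\sigma$ with $c'$ small. By non-stationary phase, $|w|\lesssim\langle y\rangle^{-K}$ on $B^c\cap\{|t|<\tau\}$, so this region contributes $\mathcal O(\sigma^K)$. The region $|t|\geq\tau$ contributes $\mathcal O(\eps^{p_0}\|1_{|t|\geq\tau}N\|_Y)$.

To estimate this norm, write $N=\eps\D G$ with $G=F_1^\sigma(u_1)-F_2^\sigma(u_2)$. By \eqref{same}, we also have
\[
N(t)=i\eps\int_t^\infty e^{i(t-t')\Delta}G(t')\,dt'.
\]
We use the first formula for $t\leq-\tau$ and the second for $t\geq\tau$. Now $\|G-H^\sigma(v)\|_{Y'}\lesssim\eps$ by \eqref{size}. Also, $\|H^\sigma(v)(t)\|_{L^2}\lesssim\langle t\rangle^{-d/2}$, because $H$ vanishes to second order at $z=0$. The Strichartz estimates therefore give
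\[
\|1_{|t|\geq\tau}N\|_Y\lesssim\eps\tau^{1-\frac d2}+\eps^2\lesssim\eps^{1+\frac{d-2}4}+\eps^2.
\]
This is acceptable, since $p_0+\frac{d-2}4>\frac2d+\frac{d-2}4\geq1$ for $d\geq4$.
\end{proof}

In what follows, primes denote derivatives in $\bar z$.

\begin{lemma}[Interior region]\label{L:int}
For $j\in\{1,2\}$,
\[
\E\int_B\bar w\,F_j^\sigma(u_j)\,dy=\tfrac12\eps^2\,\E\int\bar w\,(F_j^0)''(v)\,\overline{b_j(v)}^{\,2}\,dy+o(\eps^2).
\]
\end{lemma}

\begin{proof}
We omit the index $j$, so that in this proof $N=N_j$ and $b=b_j(v)$. Error terms below are measured in $Y'$. Each $o(\cdot)$ estimate holds for fixed $\zeta$, and the corresponding $\mathcal O(\cdot)$ estimate is uniform in $\zeta$, so we may integrate in $\zeta$.

On $B$, we expand the polynomial $F^\sigma(v+N)$ in powers of $\bar N$. By \eqref{NL1} and \eqref{size}, the terms of degree $i$ in $\bar N$ are $\mathcal O(\eps^i)$. Using \eqref{limits} and dominated convergence, we obtain
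\begin{equation}\label{exp2}
1_BF^\sigma(u)=1_BF^\sigma(v)+1_B(F^\sigma)'(v)\bar N+\tfrac12\eps^2(F^0)''(v)\bar b^2+o(\eps^2).
\end{equation}
The first term is annihilated by $\E$, by (a). It remains to prove that
\begin{equation}\label{linterm}
\E\int_B\bar w\,(F^\sigma)'(v)\bar N\,dy=o(\eps^2).
\end{equation}

To this end, we expand $F^\sigma(u)$ on all of space-time to first order. Outside $B$, \eqref{NL1} and \eqref{limits} give
\[
\|1_{B^c}[F^\sigma(u)-F^\sigma(v)]\|_{Y'}\lesssim\|1_{B^c}N\|_Y=o(\eps).
\]
By Lemma~\ref{L:trans}, at each point $y$ all but the largest of $|v_0|,|v_1|,|v_2|$ are $\mathcal O(\langle y\rangle^{-K})$. Hence $|F^\sigma(v)-\sum_iF^\sigma(\zeta_iv_i)|\lesssim\langle y\rangle^{-K}$. Combining these facts with \eqref{exp2}, we find
\begin{equation}\label{exp1}
F^\sigma(u)=1_BF^\sigma(v)+1_{B^c}\sum_iF^\sigma(\zeta_iv_i)+\eps(F^0)'(v)\bar b+o(\eps).
\end{equation}

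We substitute \eqref{exp1} into $N=\eps\D F^\sigma(u)$, and the result into \eqref{linterm}. Note that $(F^\sigma)'(v)$ and $b$ are polynomials in $\bar\zeta$. The first and third terms of \eqref{exp1} therefore produce polynomials of degree at most $m$ and $m-1$ in $\zeta$, which are annihilated by (a). The second term is annihilated by (b). By \eqref{NL1} and the Strichartz estimates, the error term contributes $o(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:third}]
By \eqref{key} and Lemmas~\ref{L:ext} and~\ref{L:int}, the quantity
\begin{equation}\label{third}
\E\int\bar w\,(F_j^0)''(v)\,\overline{b_j(v)}^{\,2}\,dy
\end{equation}
is the same for $j=1$ and $j=2$. We abbreviate $c_{j,l}=c_{j,l}(y_0)$. By Lemma~\ref{L:NF},
\[
\overline{b_j(v)}=-\sum_l\bar c_{j,l}T_l(v),
\]
which is a polynomial in $\zeta$, while $(F_j^0)''(v)$ is a polynomial in $\bar\zeta$ of degree at most $m-2$. So the only monomial that survives in \eqref{third} is $\bar\zeta_0^{m-2}\zeta_1^m\zeta_2^n$. Consequently,
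\begin{equation}\label{final}
c_{j,m}\sum_{\substack{l+l'=m+n\\ n\leq l,l'\leq m}}I_{ll'}\,\bar c_{j,l}\,\bar c_{j,l'}\quad\text{is independent of }j,
\end{equation}
where $I_{ll'}=I_{l'l}$ is the integral of $\bar w\,\bar v_0^{m-2}$ times the coefficient of $\zeta_1^m\zeta_2^n$ in $T_l(v)T_{l'}(v)$.

By Lemmas~\ref{L:trans} and~\ref{L:pos}, $I_{mn}$ is a sum of absolutely convergent, nonnegative integrals. One of them is
\[
\int\bar w\,\bar v_0^{m-2}\,T_m(v_1)T_n(v_2)\,dy,
\]
which is positive by \eqref{res}. Thus $I_{mn}>0$.

If $n=m$, then \eqref{final} says that $|c_{1,m}|^2\bar c_{1,m}=|c_{2,m}|^2\bar c_{2,m}$, so $c_{1,m}=c_{2,m}$. If $n<m$, then $c_{1,l}=c_{2,l}$ for all $l>n$, and this common value is nonzero for $l=m$. In this case, \eqref{final} reduces to
\[
2I_{mn}|c_{1,m}|^2(\bar c_{1,n}-\bar c_{2,n})=0.
\]
Either conclusion contradicts the choice of $n$.
\end{proof}

We can now prove the main result.

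\begin{proof}[Proof of Theorem~\ref{T}]
Almost every point is good, so the first assertion in (ii) is Proposition~\ref{P:second}. The second follows because the only gauge-invariant polynomial in $\bar z$ is zero.

For (i), suppose that $F_1$ and $F_2$ are continuous but not identical. Then every point is good, and the set
\[
O=\{y:F_1(y,\cdot)\neq F_2(y,\cdot)\}
\]
is open and nonempty. By Proposition~\ref{P:second}, both nonlinearities are polynomials in $\bar z$ throughout $O$, of degree at most $p_1+1$. Let $m$ be the largest degree attained by either of them on $O$, and let $y_0\in O$ be a point where it is attained. Proposition~\ref{P:third} gives $F_1(y_0,\cdot)=F_2(y_0,\cdot)$, which contradicts $y_0\in O$. Hence $F_1\equiv F_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} L. Campos and J. B. Gonzalez, \emph{Recovery and stability of singular spatially-dependent coefficients in the NLS equation.} Preprint, arXiv:2612.06492.

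\bibitem{CKMV1} L. Campos, R. Killip, J. Murphy, and M. Vi\c{s}an, \emph{Determination of radial nonlocal nonlinearities from the scattering map.} Int. Math. Res. Not. IMRN 2026, no. 22, rnag275.

\bibitem{CKMV2} L. Campos, R. Killip, J. Murphy, and M. Vi\c{s}an, \emph{Determination of non-radial nonlocal nonlinearities from the scattering map.} Preprint, arXiv:2612.08283.

\bibitem{CarlesGallagher} R. Carles and I. Gallagher, \emph{Analyticity of the scattering operator for semilinear dispersive equations.} Comm. Math. Phys. \textbf{286} (2009), 1181--1209.

\bibitem{ChenMurphy1} G. Chen and J. Murphy, \emph{Stability estimates for the recovery of the nonlinearity from scattering data.} Pure Appl. Anal. \textbf{6} (2024), 305--317.

\bibitem{ChenMurphy2} G. Chen and J. Murphy, \emph{Recovery of the nonlinearity from the modified scattering map.} Int. Math. Res. Not. IMRN 2024, no. 8, 6632--6655.

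\bibitem{GinibreVelo} J. Ginibre and G. Velo, \emph{Smoothing properties and retarded estimates for some dispersive evolution equations.} Comm. Math. Phys. \textbf{144} (1992), 163--188.

\bibitem{HKV} N. Hu, R. Killip, and M. Vi\c{s}an, \emph{Deconvolutional determination of the nonlinearity in a semilinear wave equation.} Pure Appl. Anal. \textbf{7} (2025), 1--17.

\bibitem{Isakov} V. Isakov, \emph{On uniqueness in inverse problems for semilinear parabolic equations.} Arch. Rational Mech. Anal. \textbf{124} (1993), 1--12.

\bibitem{KeelTao} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates.} Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KMV1} R. Killip, J. Murphy, and M. Vi\c{s}an, \emph{The scattering map determines the nonlinearity.} Proc. Amer. Math. Soc. \textbf{151} (2023), 2543--2557.

\bibitem{KMV2} R. Killip, J. Murphy, and M. Vi\c{s}an, \emph{Determination of Schr\"odinger nonlinearities from the scattering map.} Nonlinearity \textbf{38} (2025), 015021; arXiv:2402.03218.

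\bibitem{KLU} Y. Kurylev, M. Lassas, and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations.} Invent. Math. \textbf{212} (2018), 781--857.

\bibitem{MasakiZhao} S. Masaki and Y. Zhao, \emph{High-velocity inverse scattering for nonlinear Schr\"odinger equations with spatially dependent nonlinearities.} Preprint, arXiv:2606.01762.

\bibitem{MS} H. Miyazaki and M. Sobajima, \emph{Threshold for the existence of scattering states for nonlinear Schr\"odinger equations without gauge invariance.} arXiv:2503.07983.

\bibitem{MorStr} C. S. Morawetz and W. A. Strauss, \emph{On a nonlinear scattering operator.} Comm. Pure Appl. Math. \textbf{26} (1973), 47--54.

\bibitem{Murphy} J. Murphy, \emph{Recovery of a spatially-dependent coefficient from the NLS scattering map.} Comm. Partial Differential Equations \textbf{48} (2023), 991--1007.

\bibitem{SBUW} A. S\'a Barreto, G. Uhlmann, and Y. Wang, \emph{Inverse scattering for critical semilinear wave equations.} Pure Appl. Anal. \textbf{4} (2022), 191--223.

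\bibitem{Sasaki} H. Sasaki, \emph{On inverse scattering for the two-dimensional nonlinear Schr\"odinger equation.} J. Differential Equations \textbf{401} (2024), 308--333.

\bibitem{Shatah} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations.} Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{Strauss74} W. A. Strauss, \emph{Nonlinear scattering theory.} In: Scattering Theory in Mathematical Physics, Reidel, Dordrecht, 1974, pp. 53--78.

\bibitem{Strauss81} W. A. Strauss, \emph{Nonlinear scattering theory at low energy.} J. Funct. Anal. \textbf{41} (1981), 110--133.

\bibitem{Strichartz} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations.} Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Sun} Y. Sun, \emph{Recovery of Schr\"odinger nonlinearity from the large-data scattering behavior.} Preprint, arXiv:2607.14080.

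\bibitem{Watanabe} M. Watanabe, \emph{Time-dependent method for non-linear Schr\"odinger equations in inverse scattering problems.} J. Math. Anal. Appl. \textbf{459} (2018), 932--944.

\bibitem{Weder} R. Weder, \emph{Inverse scattering for the nonlinear Schr\"odinger equation.} Comm. Partial Differential Equations \textbf{22} (1997), 2089--2103.

\end{thebibliography}

\end{document}
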